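\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\tR}{\widetilde{\mathbb{R}}}

\title{Cables of the figure-eight knot via closed spin $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Park, and Taniguchi proved that, for odd $n$, the $(2n,1)$-cable of the
figure-eight knot bounds no immersed disk in the $4$-ball whose double points
are all negative. We give a short proof that uses no Floer theory, lattice
homology, or orbifolds. Blowing up a plane curve singularity turns such a disk
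into a pair of disjoint spheres whose double-branched cover is a closed spin
$4$-manifold. Furuta's finite-dimensional approximation shows that this cover
cannot exist.
\end{abstract}

\maketitle

\section{Introduction}

Using the work of Casson and Gordon~\cite{CG83} on fibered ribbon knots,
Miyazaki~\cite{Miy94} showed that the $(2n,1)$-cables of the figure-eight knot
are not ribbon. For a long time they were therefore candidates for
counterexamples to the slice-ribbon conjecture. Dai, Kang, Mallick, Park, and
Stoffregen~\cite{DKMPS24} proved that the $(2,1)$-cable is not smoothly slice.
Kang, Park, and Taniguchi then obtained the following theorem, of which this
article gives a simpler proof.

\begin{thm}[{\cite[Theorem 1.1]{KPT26}}]\label{thm:eight}
If $n$ is a positive odd integer, then the $(2n,1)$-cable of the figure-eight
knot is not the boundary of a normally immersed disk in $B^4$ all of whose
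double points are negative. In particular, it is not smoothly slice.
\end{thm}

A \emph{normal immersion} is a smooth immersion that is injective apart from
finitely many transverse interior double points. We write $K_{p,q}$ for the
$(p,q)$-cable of a knot $K$, where $p$ is the winding number.

Aceto, Castro, Miller, Park, and Stipsicz~\cite[Section 2]{ACMPS} showed that
the figure-eight knot is unknotted by negative full twists along two disjoint
disks, which meet it algebraically once and three times. This is the only
property of the knot that is needed, so Theorem~\ref{thm:eight} is a special
case of the next statement.

\begin{thm}[{\cite[Theorem 1.2]{KPT26}}]\label{thm:main}
Let $K$ be a knot, and let $D_1,D_2\subset S^3$ be disjoint disks that meet $K$
algebraically once and three times, respectively. Assume that negative full
twists along $D_1$ and $D_2$ turn $K$ into a smoothly slice knot. If $n$ is a
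positive odd integer, then $K_{2n,1}$ is not the boundary of a normally
immersed disk in $B^4$ all of whose double points are negative.
\end{thm}

The twists give a concordance from $K_{2n,1}$ to the torus knot $T_{2n,1-20n}$
in a twice-punctured $2\CP$. For $n=1$, the authors of~\cite{ACMPS} close it up
and deduce nonsliceness from a genus bound of Bryan~\cite{Bry98}. For general
odd $n$, the proof in~\cite{KPT26} applies the real Fr\o yshov inequality of
Konno, Miyazawa, and Taniguchi~\cite{KMT24} to the concordance. Its main task is
to compute the real Fr\o yshov invariants of the torus knot, for which an
$O(2)$-equivariant lattice homotopy type is constructed. Fukumoto and
Taniguchi~\cite{FT26} have since carried out this computation without lattice
homology, by developing real Bauer--Furuta invariants of spin $4$-orbifolds.
Nonsliceness is now also known for even $n$, by Kang, Park, and
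Taniguchi~\cite{KPT25} and, with a different proof, by Hakamada~\cite{Hak26}.

Our proof computes no invariant of the torus knot. We cap that knot off with the
cusp $x^{2n}=y^{20n-1}$ and resolve the cusp by ten blow-ups. The last
multiplicity is odd, so the last exceptional sphere is added to the branch
locus, as in the classical canonical resolution of a double
cover~\cite[Section III.7]{BHPV}. The new step is to add it with the
\emph{opposite} orientation. Its intersections with the rest of the branch locus
are then negative double points, which is the kind that the theorem already
allows. Once all double points are blown up, the double-branched cover is a
closed smooth spin $4$-manifold $M$ whose deck transformation $\tau$ satisfies
\[
b_1(M)=0,\qquad \sigma(M)=-16,\qquad b_2^+(M)-b_2^+(M/\tau)=1.
\]
These values are excluded by Theorem~\ref{thm:B}, the closed form of the
inequality~\cite[Theorem 1.6]{KMT24}. We claim no novelty for that theorem, but
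we include its short proof. The only analytic input is then the standard
Seiberg--Witten theory of closed $4$-manifolds.

\section{Some topological constructions}\label{sec:top}

In Sections~\ref{sub:cusp} and~\ref{sub:resolve}, the knot $K$ is as in
Theorem~\ref{thm:main} and $p=2n$. We suppose that $K_{p,1}$ bounds a normally
immersed disk $\Delta\subset B^4$ with $m\geq 0$ double points, all negative.

\subsection{A sphere with one cusp}\label{sub:cusp}

The following is the concordance of~\cite{ACMPS,KPT26} with both ends capped
off. Let $h_1,h_2$ be the standard basis of $H_2(2\CP;\Z)$.

\begin{lem}\label{lem:cusp}
There is an oriented sphere $C\subset 2\CP$ in the class $p(h_1+3h_2)$ which is
normally immersed with $m$ negative double points, except at one point. Near
that point, in complex coordinates compatible with the orientations, $C$ is the
curve $t\mapsto(t^{10p-1},t^p)$.
\end{lem}

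\begin{proof}
Attach $(+1)$-framed $2$-handles to $B^4$ along the unlink
$\partial D_1\cup\partial D_2$. The result is a punctured $2\CP$. The standard
identification of its boundary with $S^3$ performs the two negative full twists.
It takes $K$ to a slice knot $K'$, and it takes the $0$-framing of $K$ to the
framing $-1^2-3^2=-10$ of $K'$. Hence $\Delta$ is now a disk bounded by
$K'_{p,1-10p}$. By cabling a concordance from $K'$ to the unknot, we extend
$\Delta$ in a collar to a disk bounded by $T_{p,1-10p}$.

Now attach a $4$-ball. In its boundary this knot appears as its mirror image
$T_{p,10p-1}$, which is the link of the curve $t\mapsto(t^{10p-1},t^p)$. Cap off
the disk with this curve, and give the resulting sphere $C$ the orientation of
the curve. Up to sign, $C\cdot h_i$ is the linking number of $K_{p,1}$ with
$\partial D_i$. So $[C]=p(h_1+3h_2)$ for suitable signs of $h_1$ and $h_2$.
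\end{proof}

\subsection{Resolution to a pair of spheres}\label{sub:resolve}

Put $N=m+p-1$ and
\[
Z=2\CP\,\#\,10\CPbar\,\#\,N\CP .
\]
Let $h_1,h_2,e_1,\dots,e_{10},f_1,\dots,f_N$ be the corresponding orthogonal
basis of $H_2(Z;\Z)$, so that $h_i^2=f_i^2=1$ and $e_i^2=-1$.

\begin{prop}\label{prop:spheres}
There are disjoint smoothly embedded oriented spheres $S_1,S_2\subset Z$ such
that $[S_2]$ is nonzero modulo $2$ and $[S_1]+[S_2]=2w$, where
\[
w=n(h_1+3h_2-e_1-\dots-e_{10})-(f_1+\dots+f_N).
\]
\end{prop}

\begin{proof}
Recall that blowing up a point of multiplicity $\mu$ on a complex curve
subtracts $\mu$ times the exceptional class from the class of the curve.

For $k\geq2$, the curve $(x,y)=(t^{kp-1},t^p)$ has multiplicity $p$ at the
origin, and its proper transform is $(t^{(k-1)p-1},t^p)$ in the chart $(x/y,y)$.
Thus nine blow-ups of multiplicity $p$ turn the cusp of $C$ into
$(x,y)=(t^{p-1},t^p)$. This curve has multiplicity $p-1$. Blow it up once more,
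and let $R$ be the new exceptional sphere, so that $[R]=e_{10}$. In the chart
$(u,v)=(x,y/x)$, we have $R=\{u=0\}$, and the proper transform $C'$ of $C$ is
the smooth graph $u=v^{p-1}$. Its class is
\[
[C']=p(h_1+3h_2-e_1-\dots-e_9)-(p-1)e_{10}.
\]
The spheres $C'$ and $R$ meet only at $u=v=0$. Using a cutoff function, perturb
the graph to $u=v^{p-1}-\varepsilon$ near $v=0$. Then $C'$ meets $R$
transversely in exactly $p-1$ points, all positive.

Let $-R$ denote $R$ with its orientation reversed. The union $C'\cup(-R)$ is
normally immersed with $m+p-1=N$ double points, all negative, and its class is
\[
[C']-[R]=p(h_1+3h_2-e_1-\dots-e_{10}).
\]
At a negative double point, there is an orientation-reversing chart to $\C^2$
in which the two oriented sheets are the complex coordinate axes. Blowing up in
this chart adds a $\CP$ summand, separates the sheets, and subtracts the
exceptional class $f_i$ from each of them. Do this at all $N$ points, and let
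$S_1$ and $S_2$ be the proper transforms of $C'$ and $-R$. Then
$[S_1]+[S_2]=2w$, and the coefficient of $e_{10}$ in $[S_2]$ is $-1$.
\end{proof}

\subsection{Topological invariants of the double-branched cover}

The computations in the next lemma are standard; the one for $H_1$ follows Lee
and Weintraub~\cite{LW95}. We identify homology classes with their Poincar\'e
duals.

\begin{lem}\label{lem:cover}
Let $X$ be a closed connected oriented smooth $4$-manifold with
$H_1(X;\Z_2)=0$. Let $S=S_1\sqcup S_2\subset X$ be a smoothly embedded closed
oriented surface with two components and total genus $g$. Suppose that $[S_2]$
is nonzero modulo $2$, and that $[S]=2w$ for an integral class $w$ that reduces
to $w_2(X)$. Then $X$ has a double cover $M$ branched along $S$, which is spin
and satisfies $H_1(M;\Z_2)=0$ and
\[
\sigma(M)=2\bigl(\sigma(X)-w^2\bigr),\qquad
b_2^+(M)-b_2^+(X)=b_2^+(X)-w^2+g-1.
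\]
\end{lem}

\begin{proof}
Let $\pi\colon L\to X$ be the complex line bundle with $c_1(L)=w$, and choose a
section $s$ of $L^{\otimes2}$ that vanishes transversely along $S$ and nowhere
else. Then $M=\{z\in L\mid z^{\otimes 2}=s(\pi(z))\}$ is a connected double
cover of $X$ branched along $S$, with deck transformation $\tau(z)=-z$. It is
the transverse zero set of a section of $\pi^*L^{\otimes2}$, so
\[
TM\oplus\pi^*L^{\otimes2}\cong\pi^*(TX\oplus L).
\]
It follows that $w_2(M)=\pi^*(w_2(X)+w)=0$ and $p_1(M)=\pi^*(p_1(X)-3w^2)$.
Thus $M$ is spin, and the signature theorem gives the formula for $\sigma(M)$.

In this paragraph we use $\Z_2$ coefficients. Triangulate $(X,S)$ and lift the
triangulation to $M$. There is an exact sequence
$0\to C_*(X,S)\to C_*(M)\to C_*(X)\to0$, whose first map sends a simplex to the
sum of its two lifts. It induces an exact sequence
\[
H_4(M)\xrightarrow{\;0\;}H_4(X)\longrightarrow H_3(X,S)\longrightarrow H_3(M)
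\longrightarrow H_3(X)=0 .
\]
The group $H_3(X,S)$ is the kernel of $H_2(S)\to H_2(X)$. This kernel contains
$[S]$ but not $[S_2]$, so it is $\Z_2$. Hence $H_3(M)=0$, and $H_1(M)=0$ by
duality.

Finally, $\chi(M)=2\chi(X)-(4-2g)$, and both $M$ and $X$ satisfy
$\chi+\sigma=2+2b_2^+$. Adding the formulas for $\chi(M)$ and $\sigma(M)$ gives
$b_2^+(M)=2b_2^+(X)-w^2+g-1$.
\end{proof}

\section{The real Seiberg--Witten map and the proof of Theorem~\ref{thm:main}}

\subsection{A Borsuk--Ulam lemma}

Let $G=\Z_4$, with generator $j$. Let $\tR$ be the real line on which $j$ acts
by $-1$, and let $j$ act on $\C$ by multiplication by $i$. We have
$H^*(BG;\Z_2)=\Z_2[U,Q]/(Q^2)$, where $Q$ and $U$ are the mod $2$ Euler classes
of $\tR$ and $\C$.

\begin{lem}\label{lem:BU}
Let $V=\tR^r\oplus\C^s$ and $W=\tR^{r+1}\oplus\C^t$, and let $B\subset V$ be a
closed invariant ball centered at $0$. Suppose that
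$f\colon(B,\partial B)\to(W,W\smallsetminus0)$ is a continuous $G$-map which
agrees on $B_0=B\cap\tR^r$ with a linear injection $\tR^r\to\tR^{r+1}$. Then
$s\leq t$.
\end{lem}

\begin{proof}
We use Borel cohomology with $\Z_2$ coefficients. Let
$\theta\in H_G^{\dim W}(W,W\smallsetminus0)$ be the Thom class. The restriction
of $f^*\theta$ to $(B_0,\partial B_0)$ is the Thom class of $\tR^r$ multiplied
by the Euler class of the complementary representation $\tR\oplus\C^t$. This
Euler class is $QU^t\neq0$. Therefore $f^*\theta$ is a nonzero element of
\[
H_G^{\dim W}(B,\partial B)\cong H^{\dim W-\dim V}(BG)=H^{1+2(t-s)}(BG),
\]
and so $1+2(t-s)\geq0$.
\end{proof}

\subsection{Involutions on closed spin $4$-manifolds}

For an orientation-preserving involution $\tau$ on $M$, the difference
$b_2^+(M)-b_2^+(M/\tau)$ is the $b_2^+$ of the $(-1)$-eigenspace of $\tau^*$ on
$H^2(M;\R)$. The following analogue of Donaldson's Theorem~B is the closed form
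of~\cite[Theorem 1.6]{KMT24}. The idea of passing to the fixed points of the
involution $I$ below is taken from Kato~\cite{Kat22}.

\begin{thm}\label{thm:B}
Let $M$ be a closed connected smooth spin $4$-manifold with $b_1(M)=0$. Let
$\tau$ be a smooth involution on $M$ which preserves the orientation and the
spin structure, and whose fixed set has a $2$-dimensional component. If
$b_2^+(M)-b_2^+(M/\tau)=1$, then $\sigma(M)\geq0$.
\end{thm}

\begin{proof}
Choose a $\tau$-invariant metric. We first recall Furuta's finite-dimensional
approximation~\cite{Fur01}; see also~\cite[Section 2]{Bry98}. Let
$\mathbb S^\pm$ be the spinor bundles, $\mathcal D$ the Dirac operator, and
$\Omega^0_\perp$ the space of functions with integral zero. Let $\mathcal V$ be
the $L^2_4$-completion of $i\Omega^1\oplus\Gamma(\mathbb S^+)$, and let
$\mathcal W$ be the $L^2_3$-completion of
$i\Omega^0_\perp\oplus i\Omega^+\oplus\Gamma(\mathbb S^-)$. The Seiberg--Witten
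map is $\ell+c\colon\mathcal V\to\mathcal W$, where
\[
\ell(a,\phi)=(d^*a,\ d^+a,\ \mathcal D\phi),\qquad
c(a,\phi)=(0,\ -q(\phi),\ a\cdot\phi),
\]
and $q$ is the usual quadratic map. For $\lambda>0$, let
$V_\lambda\subset\mathcal V$ and $W_\lambda\subset\mathcal W$ be the sums of the
eigenspaces of $\ell^*\ell$ and $\ell\ell^*$ with eigenvalues at most $\lambda$.
Let $\Pi_\lambda$ be the $L^2$-orthogonal projection onto $W_\lambda$. Since
$b_1(M)=0$, the zero set of $\ell+c$ is compact, so it lies in an open ball of
some radius $\rho$. For all large $\lambda$, the map
\[
f=\ell+\Pi_\lambda c\colon V_\lambda\longrightarrow W_\lambda
\]
has no zero of norm $\rho$~\cite[Lemma 3.4]{Fur01}. (As $c$ is compact and
$\ell$ is Fredholm, a sequence of such zeros with $\lambda\to\infty$ would
subconverge to a zero of $\ell+c$ of norm $\rho$.) Fix such a $\lambda$.

The map $f$ and the norms are compatible with two symmetries. The first is the
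quaternion $j\in\operatorname{Pin}(2)$. It acts on forms by $-1$, and it acts on
spinors antilinearly with $j^2=-1$. The second is a lift $\widetilde\tau$ of
$\tau$ to the spin structure. It acts on forms by $\tau^*$, acts on spinors
complex linearly, and commutes with $j$. On spinors
$\widetilde\tau^{\,2}=\pm1$, because $M$ is connected. The sign is $-1$: at a
point of a fixed surface, $d\tau$ rotates a $2$-plane by $\pi$, and both lifts
of this rotation to $\operatorname{Spin}(4)$ have square $-1$. Hence
$I=j\widetilde\tau$ is an involution which commutes with $j$, acts on forms by
$-\tau^*$, and is antilinear on spinors. We obtain a map
\[
f^I\colon V_\lambda^I\longrightarrow W_\lambda^I
\]
that is equivariant under $G=\langle j\rangle$.

The form parts of $V_\lambda^I$ and $W_\lambda^I$ are sums of copies of $\tR$.
On forms, $f$ agrees with $(d^*,d^+)$, because $c(a,0)=0$. This operator is
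injective since $b_1(M)=0$, and its cokernel is the space of imaginary harmonic
self-dual forms. The $I$-fixed part of the cokernel has dimension
$b_2^+(M)-b_2^+(M/\tau)=1$. Thus, for some $r$, the map $f^I$ restricts on forms
to a linear injection $\tR^r\to\tR^{r+1}$.

Since $j^2=-1$ on spinors, the spinor parts of $V_\lambda^I$ and $W_\lambda^I$
are isomorphic to $\C^s$ and $\C^t$ for some $s$ and $t$. The fixed space of an
antilinear involution on a complex vector space of dimension $d$ has real
dimension $d$. Therefore
\[
2s-2t=\operatorname{ind}_{\C}\mathcal D=-\sigma(M)/8 .
\]
Lemma~\ref{lem:BU}, applied to $f^I$ on the ball of radius $\rho$, gives
$s\leq t$. Hence $\sigma(M)\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that such a disk exists, and take $Z$, $S_1$, $S_2$, and $w$ from
Proposition~\ref{prop:spheres}. Since $n$ is odd, all coefficients of $w$ are
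odd, so $w$ reduces to $w_2(Z)$. Moreover,
\[
w^2=n^2(1+9-10)+N=N,\qquad \sigma(Z)=N-8,\qquad b_2^+(Z)=N+2 .
\]
By Lemma~\ref{lem:cover} with $g=0$, the double cover $M$ of $Z$ branched along
$S_1\sqcup S_2$ is spin and satisfies $H_1(M;\Z_2)=0$. In particular,
$b_1(M)=0$ and the spin structure is unique, so the deck transformation $\tau$
preserves it. The same lemma gives
\[
\sigma(M)=2\bigl((N-8)-N\bigr)=-16,\qquad
b_2^+(M)-b_2^+(M/\tau)=(N+2)-N-1=1 .
\]
This contradicts Theorem~\ref{thm:B}.
\end{proof}

\begin{rem}
The class $[C']$ is not divisible by $2$, while both $[C']+[R]$ and $[C']-[R]$
are. The coefficient of $e_{10}$ in $\frac12([C']+[R])$ is the even number
$1-n$, so this class is not characteristic. This is why the orientation of $R$
is reversed. The parity of $n$ is used only to see that $w$ is characteristic.
\end{rem}

\section{Concluding remarks}

The introduction of~\cite{KPT26} records two refinements of
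Theorem~\ref{thm:eight}. Both follow from the argument above. Let $K$ and $n$ be
as in Theorem~\ref{thm:main}.

\subsection{Disks in $\Z_2$-homology balls}

Theorem~\ref{thm:main} remains true if $B^4$ is replaced by any smooth
$\Z_2$-homology ball with boundary $S^3$. The only change is that $Z$ acquires a
connected summand which is a $\Z_2$-homology $4$-sphere. The second homology of
this summand is finite of odd order. So $[S_1]+[S_2]=2w$ still holds after
adding a class of odd order to $w$, and all numbers in Section~\ref{sub:proof}
are unchanged.

\subsection{Equivariant spin fillings}

\begin{prop}
Let $Y$ be the double-branched cover of $K_{2n,1}$. Let $W$ be a compact
connected smooth spin $4$-manifold with $\partial W=Y$ and $b_1(W)=0$. Suppose
that the deck transformation extends to a smooth involution $\tau$ on $W$ which
preserves the spin structure. If $b_2^+(W)=b_2^+(W/\tau)$, then $\sigma(W)>0$.
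\end{prop}

\begin{proof}
Write $\beta(W)=b_2^+(W)-b_2^+(W/\tau)$, and similarly for other manifolds with
involution. Carry out the construction of Section~\ref{sec:top} with $\Delta$
replaced by a Seifert surface $F$ for $K_{2n,1}$, of genus $g$, pushed into
$B^4$. Now $m=0$ and $S_1$ has genus $g$. Lemma~\ref{lem:cover} gives a closed
spin manifold $M$ with $H_1(M;\Z_2)=0$, $\sigma(M)=-16$, and $\beta(M)=g+1$.

Write $M=\Sigma_2(F)\cup_YP$, where $\Sigma_2(F)$ is the part lying over $B^4$.
The intersection form of $\Sigma_2(F)$ is the symmetrized Seifert form of
$F$~\cite{KT76}. It is nondegenerate of rank $2g$, and its signature is
$\sigma(K_{2n,1})=\sigma(T_{2n,1})=0$ by the cabling formula for even winding
number~\cite{Lit79}. Hence $\beta(\Sigma_2(F))=g$. Since $Y$ is a
$\Z_2$-homology sphere, $b_1$, $\sigma$, and $\beta$ are additive under
equivariant gluing along $Y$. So $b_1(P)=0$, $\sigma(P)=-16$, and $\beta(P)=1$.

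The invariant spin structures on $W$ and $P$ agree on $Y$. As $Y$ is connected,
they extend to a unique spin structure on $W\cup_YP$, which is therefore
invariant. This closed manifold has $b_1=0$ and $\beta=1$, and its involution
fixes a surface. Theorem~\ref{thm:B} gives $\sigma(W)-16\geq0$.
\end{proof}

\end{document}
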